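\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{problem}{Problem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TV}{\mathsf{TV}}
\newcommand{\ind}[1]{\mathbf{1}\{#1\}}
\newcommand{\tpi}{\tilde\pi}

\title{A Short Proof of the Sample Complexity of Correlation Detection\\
in the Gaussian Wigner Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two graphs on $n$ vertices with Gaussian edge weights are either independent or
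$\rho$-correlated through a hidden vertex permutation, and we see only the subgraph induced by
$s$ random vertices of each. Huang and Yang showed that detection requires, and is possible with,
$s^2$ of order $\frac{n\log n}{\log(1/(1-\rho^2))}\vee n$. We give a short, self-contained proof
in which each direction is one argument for all $\rho\in(0,1)$. The upper bound is a union bound.
The lower bound expands the likelihood ratio over unlabeled graphs and counts these by their
spanning star forests. We also show that one clause of the original statement fails in a boundary
regime, and we determine exactly when it holds.
\end{abstract}

\section{Introduction}

Whether two networks are related often has to be decided without knowing which vertices
correspond. Examples include the comparison of shapes in computer vision~\cite{BBM05} and of
protein interaction networks across species~\cite{SXB08}. When the networks are large or costly to
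measure, only a part of each is available. Huang and Yang~\cite{HY25} captured this situation by
adding a sampling step to the testing problem of~\cite{BCL19,WXY23}.

\begin{problem}\label{prob:main}
Two weighted random graphs $\mathbf G_1,\mathbf G_2$ on $n$ vertices are independent under $\cH_0$
and correlated under $\cH_1$. From each we draw a uniformly random set of $s\le n$ vertices,
independently of everything else, and observe the induced subgraph. How large must $s$ be to
distinguish $\cH_0$ from $\cH_1$?
\end{problem}

They answered this question up to a constant factor for Gaussian weights. The purpose of this paper
is to give a simpler proof of their answer.

\subsection{Main Results}

Under $\cH_0$, all edge weights are independent standard normals. Under $\cH_1$ they have the
following law.

\begin{definition}[Correlated Gaussian Wigner model \cite{DMWX21}]
Draw a uniformly random bijection $\pi^*:V(\mathbf G_1)\to V(\mathbf G_2)$. Given $\pi^*$, the
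weight of $uv$ in $\mathbf G_1$ and the weight of $\pi^*(u)\pi^*(v)$ in $\mathbf G_2$ form a
standard bivariate normal pair with correlation $\rho\in(0,1)$, independently over the edges $uv$.
\end{definition}

Write $\cQ$ and $\cP$ for the laws of the two observed subgraphs under $\cH_0$ and $\cH_1$. The
best test has total error $1-\TV(\cP,\cQ)$. Throughout, $n\ge2$ and
\[
  \lambda\triangleq\log\frac1{1-\rho^2},\qquad \mu\triangleq\frac{s^2}{n}.
\]
Asymptotic statements refer to $n\to\infty$, with $s$ and $\rho$ allowed to depend on $n$.

\begin{theorem}\label{thm:main}
The following hold for all $0<\rho<1$.
\begin{enumerate}
\item[\rm(i)] If $s^2\ge 200\big(\frac{n\log n}{\lambda}\vee n\big)$, then
$\TV(\cP,\cQ)\ge 1-5n/s^2\ge0.9$. In particular, $\TV(\cP,\cQ)=1-o(1)$ if also $s^2=\omega(n)$.
\item[\rm(ii)] If $s^2\le \frac1{200}\big(\frac{n\log n}{\lambda}\vee n\big)$, then
$\TV(\cP,\cQ)\le0.1$.
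\item[\rm(iii)] If $s^2=o(n)$, then $\TV(\cP,\cQ)=o(1)$. If
$s^2\le\frac{n\log n}{200\lambda}$, then $\TV(\cP,\cQ)=o(1)$ if and only if
\begin{equation}\label{eq:cond}
  \frac{s^2}{n}\wedge\frac{\lambda}{\log n}=o(1).
\end{equation}
\end{enumerate}
\end{theorem}

Appendix~\ref{app:thm} derives the theorem from two propositions. It is \cite[Theorem~1]{HY25}
with explicit constants and one necessary correction.

\begin{remark}[The correction]\label{rem:correction}
In~\cite{HY25}, the conclusion $\TV(\cP,\cQ)=o(1)$ is asserted whenever
$s^2\le c\,n\log n/\lambda$ for a small constant $c$, without condition~\eqref{eq:cond}. That
condition is automatic when $\rho$ is fixed, when $1-\rho=n^{-o(1)}$, and, under the stated bound
on $s$, when $s^2=\omega(n)$. However, no choice of $c>0$ allows it to be dropped. The parameters
\[
  s=\lfloor\sqrt n\rfloor,\qquad 1-\rho^2=n^{-c}
\]
satisfy $s^2\le c\,n\log n/\lambda$, and Appendix~\ref{app:thm} shows that
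$\liminf\TV(\cP,\cQ)>0$ for them. The argument in \cite[Appendix~B.4]{HY25} needs the number of
shared vertices to be at most $(1+\epsilon)s^2/n$ with probability $1-o(1)$, whereas here this
number is asymptotically Poisson. The optimal rate for $s$ is unaffected.
\end{remark}

\subsection{Related Work}

\paragraph{Correlation detection}
For $s=n$, Wu, Xu and Yu~\cite{WXY23} located the sharp threshold $n\rho^2=4\log n$. Their lower
bound analyzes the cycles that a vertex permutation induces on the edges, and
\cite{OPH24} extends this method to general weights. The lower bound in~\cite{HY25} has two parts.
For $\rho^2<n^{-1/2}$ it invokes the theorem of~\cite{WXY23}. For larger $\rho$ it decomposes a
digraph built from two partial matchings into paths and cycles, following~\cite{HSY24}. The later
paper~\cite{HY26} obtains sharp constants for sampled Erd\H{o}s--R\'enyi graphs.

\paragraph{Orthogonal expansions}
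Mao, Wu, Xu and Yu~\cite{MWXY24} wrote the squared norm of the low-degree likelihood ratio of
correlated Erd\H{o}s--R\'enyi graphs as a sum over unlabeled graphs; see also~\cite{DDL23}. Our
Lemma~\ref{lem:expand} adapts their computation to sampling and to real weights. Elimelech and
Huleihel~\cite{EH24} replaced cycle counting by a Hermite expansion for correlated vectors. Instead
of a polynomial basis we expand around a kernel centered in both arguments, in the manner of
Hoeffding~\cite{Hoe48} and of the work of Han and Niles-Weed on permutation
mixtures~\cite{HN24}.

\subsection{Contributions and Outlines}

The proof has no case distinction on $\rho$. Its probabilistic tools are the Markov, Chebyshev and
Cauchy--Schwarz inequalities and one Gaussian integral.
\begin{itemize}
\item Section~\ref{sec:upper} treats the possibility result. One test and one moment bound replace
the two tests of~\cite{HY25} and their Hanson--Wright, chi-square and hypergeometric tail bounds.
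The likelihood scan is suggested in \cite[Remark~2]{HY25}. Bounding both errors by the Hellinger
affinity is classical, and is done for $s=n$ in~\cite{OPH24}.
\item Section~\ref{sec:lower} treats the impossibility result. We keep the truncation of the
overlap from~\cite{HY25}, and control the overlap by its variance as in~\cite{HY26}. Both the cycle
analysis and the appeal to~\cite{WXY23} are replaced by a short count of unlabeled graphs,
Lemma~\ref{lem:stars}. Counting graphs through spanning forests is a standard device; the point
here is that it controls the whole expansion, in all degrees.
\end{itemize}
Section~\ref{sec:future} lists two further directions. All proofs are in the appendices.

\section{Possibility Results}\label{sec:upper}

Since $\pi^*$ is uniform, we may name the vertices so that both graphs have vertex set $[n]$ and
both samples are $[s]$. The observed weights are $X_e$ and $Y_e$ for $e\in\binom{[s]}2$. For a
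permutation $\pi$ of $[n]$, put
\[
  S_\pi\triangleq\{i\in[s]:\pi(i)\in[s]\},\qquad K\triangleq|S_{\pi^*}|.
\]
Thus $K$ is the number of vertices shared by the two samples. Let $\ell(x,y)$ be the density of a
$\rho$-correlated standard normal pair with respect to an independent one. A \emph{matching of
size $m$} is an injection $\sigma:S\to[s]$ with $S\subseteq[s]$ and $|S|=m$. Its likelihood ratio is
\[
  L_\sigma\triangleq\prod_{e\in\binom S2}\ell(X_e,Y_{\sigma(e)}).
\]
We write $L_\pi$ when $\sigma$ is the restriction of $\pi$ to $S_\pi$. Given $\pi^*=\pi$, the
observations have density $L_\pi$ with respect to $\cQ$. Hence $d\cP/d\cQ=\E_\pi L_\pi$, where
$\pi$ is uniform. We need only the following facts about $K$ and $\ell$.

\begin{lemma}\label{lem:basic}
{\rm(a)} $\E K=\mu$ and $\mathrm{Var}\,K\le\mu$. If $\mu\to\mu_0\in(0,\infty)$, then $K$ converges
in law to $\mathrm{Poisson}(\mu_0)$.

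{\rm(b)} For independent standard normals $Z,Z'$ and every $x\in\mathbb R$,
\[
  \E\,\ell(x,Z)=\E\,\ell(Z,x)=1,\qquad \E\,\ell(Z,Z')^2=e^{\lambda},\qquad
  \E\sqrt{\ell(Z,Z')}\le e^{-\lambda/8}.
\]
\end{lemma}

Let $\cT$ be the maximum of $L_\sigma$ over all matchings of size $m$, and reject $\cH_0$ when
$\cT\ge1$. For a single correct matching, each type of error is at most $\E_\cQ\sqrt{L_\sigma}$. A
union bound then gives the following.

\begin{proposition}\label{prop:upper}
If $m\le s$ is an integer with $(m-1)\lambda\ge48\log n$, then
\[
  1-\TV(\cP,\cQ)\le\cQ(\cT\ge1)+\cP(\cT<1)\le\PP[K<m]+2n^{-m}.
\]
\end{proposition}

The proof is in Appendix~\ref{app:upper}. Taking $m=\lceil\mu/2\rceil$ yields
Theorem~\ref{thm:main}(i).

\section{Impossibility Results}\label{sec:lower}

Fix $M>0$. We set aside the permutations with more than $M$ shared vertices and bound the second
moment of what remains,
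\[
  D\triangleq\E_\pi\big[(L_\pi-1)\ind{|S_\pi|\le M}\big].
\]
We identify a simple graph $H$ without isolated vertices with its edge set, so that $|H|$ is its
number of edges, and we write $v(H)$ for its number of vertices. Define
\[
  \chi\triangleq e^\lambda-1=\frac{\rho^2}{1-\rho^2},\qquad
  W_v\triangleq\sum_{[H]:\,v(H)=v}\chi^{|H|},
\]
where the sum has one term for each isomorphism class of such graphs. Multiplying out
$\prod(1+(\ell-1))$ reduces the second moment to these sums.

\begin{lemma}\label{lem:expand}
$\displaystyle \E_\cQ D^2\le\sum_{2\le v\le M}\Big(\frac sn\Big)^{2v}W_v$.
\end{lemma}

Summing over all labeled graphs gives $W_v\le e^{\lambda\binom v2}$, which is too weak when $s$ is
close to $n$. We do better because $H$ contains a spanning forest of stars. This forest has at
least $v/2$ edges, and up to isomorphism there are only exponentially many choices for it.

\begin{lemma}\label{lem:stars}
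For every $v\ge2$, $\ W_v\le 2^{v-1}\rho^{v}e^{\lambda\binom v2}$.
\end{lemma}

The two lemmas bound $\E_\cQ D^2$ by a geometric series.

\begin{proposition}\label{prop:lower}
If $y\triangleq\rho\,(s/n)^2e^{\lambda M/2}\le1/4$, then $\TV(\cP,\cQ)\le\PP[K>M]+y$.
\end{proposition}

The proof is in Appendix~\ref{app:lower}. The factor $\rho$ in $y$ comes from the star forest, and
it is the reason one argument covers both weak and strong correlation. Indeed,
$\rho s/n\le\sqrt{\mu\lambda/n}$, so the product $\rho s/n$ is $O(\sqrt{(\log n)/n})$ whenever
$\mu\lambda=O(\log n)$, even if one of $\rho$ and $s/n$ is close to $1$.

\section{Future Directions and Discussions}\label{sec:future}

\begin{itemize}
\item \emph{Other weight distributions.} The proof of Proposition~\ref{prop:lower} uses only the
identities for $\E\ell$ and $\E\ell^2$ in Lemma~\ref{lem:basic}(b). It therefore applies to any
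joint law of two weights that has a square-integrable density $\ell$ with respect to the product of
its marginals. One defines $\lambda=\log\E\ell^2$ and $\rho^2=1-e^{-\lambda}$.
\item \emph{The sharp constant.} The results of~\cite{WXY23,HY26} suggest a transition at
$s^2\lambda=4n\log n$ when $s^2=\omega(n)$. We do not prove this. It would be interesting to know
whether the expansion used here can reach it.
\end{itemize}

\appendix

\section{Proof of Theorem~\ref{thm:main}}\label{app:thm}

\paragraph{Possibility.}
In (i) we have $\mu\ge200$ and $\mu\lambda\ge200\log n$. Take $m=\lceil\mu/2\rceil\le s$. Then
$(m-1)\lambda\ge\mu\lambda/4\ge48\log n$, so Proposition~\ref{prop:upper} and Chebyshev's
inequality give
\[
  1-\TV(\cP,\cQ)\le\PP[K<\mu/2]+2^{1-\mu/2}\le\frac4\mu+\frac1\mu.
\]

\paragraph{Impossibility.}
Given $K=0$, the observations have law $\cQ$. Hence
\begin{equation}\label{eq:trivial}
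  \TV(\cP,\cQ)\le\PP[K\ge1]\le\mu.
\end{equation}
This proves (ii) when $s^2\le n/200$, and it proves the first sentence of (iii).

Now suppose that $\mu\lambda\le(\log n)/200$. Take $M=(\log n)/(2\lambda)$, so that $\mu\le M/100$.
Since $\rho^2\le\lambda$, $s\le n$ and $\log n\le\sqrt n$,
\[
  y=\rho\Big(\frac sn\Big)^2n^{1/4}\le\sqrt{\frac{\mu\lambda}{n}}\;n^{1/4}
  \le\sqrt{\frac{\log n}{200\sqrt n}}\le0.08.
\]
In particular $y=o(1)$. Markov's inequality gives $\PP[K>M]\le0.01$, so
Proposition~\ref{prop:lower} completes the proof of (ii). Chebyshev's inequality gives
$\PP[K>M]\le\mu/(0.99M)^2\le1/M$. Together with~\eqref{eq:trivial}, this yields
\[
  \TV(\cP,\cQ)\le\mu\wedge\Big(\frac{2\lambda}{\log n}+y\Big),
\]
which is $o(1)$ under~\eqref{eq:cond}.

\paragraph{Necessity of \eqref{eq:cond}.}
Suppose that $\mu\lambda\le c\log n$ for some constant $c>0$ and that~\eqref{eq:cond} fails. Along
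a subsequence, $\mu\ge\delta$ and $\lambda\ge\delta\log n$ for some $\delta>0$. Then
$\mu\le c/\delta$, so along a further subsequence $\mu\to\mu_0\in(0,\infty)$. Apply
Proposition~\ref{prop:upper} with the constant $m=1+\lceil48/\delta\rceil$, which is at most $s$
for large $n$. By Lemma~\ref{lem:basic}(a),
\[
  \TV(\cP,\cQ)\ge\PP[K\ge m]-2n^{-m}\longrightarrow\PP[\mathrm{Poisson}(\mu_0)\ge m]>0.
\]
This finishes (iii). For the example in Remark~\ref{rem:correction}, the same display holds along
the whole sequence, with $\mu_0=1$. \qed

\section{Proof of Propositions}

\subsection{Proof of Proposition~\ref{prop:upper}}\label{app:upper}

For a matching $\sigma$ of size $m$, the factors of $L_\sigma$ are independent under $\cQ$. By
Lemma~\ref{lem:basic}(b),
\[
  \E_\cQ\sqrt{L_\sigma}\le e^{-\lambda m(m-1)/16}\le n^{-3m}.
\]

\paragraph{Type I error.}
There are at most $n^{2m}$ matchings of size $m$. By Markov's inequality each satisfies
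$\cQ(L_\sigma\ge1)\le n^{-3m}$, so $\cQ(\cT\ge1)\le n^{-m}$.

\paragraph{Type II error.}
Condition on $\pi^*=\pi$ with $|S_\pi|\ge m$, and let $\sigma$ be the restriction of $\pi$ to the
$m$ smallest elements of $S_\pi$. The weights appearing in $L_\sigma$ then have density $L_\sigma$
with respect to their law under $\cQ$. Therefore
\[
  \cP(\cT<1\mid\pi^*=\pi)\le\E_\cQ\big[L_\sigma\ind{L_\sigma<1}\big]
  \le\E_\cQ\sqrt{L_\sigma}\le n^{-3m},
\]
and so $\cP(\cT<1)\le\PP[K<m]+n^{-3m}$. \qed

\subsection{Proof of Proposition~\ref{prop:lower}}\label{app:lower}

For $v\le M$ we have $\binom v2\le vM/2$. Lemmas~\ref{lem:expand} and~\ref{lem:stars} thus give
\[
  \E_\cQ D^2\le\sum_{v\ge2}2^{v-1}y^v=\frac{2y^2}{1-2y}\le4y^2.
\]
Since $\E_\cQ|L_\pi-1|\le2$ for every $\pi$, the triangle and Cauchy--Schwarz inequalities give
\[
  2\,\TV(\cP,\cQ)=\E_\cQ\big|\E_\pi[L_\pi-1]\big|\le\E_\cQ|D|+2\,\PP[K>M]\le2y+2\,\PP[K>M].
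  \tag*{\qed}
\]

\section{Proof of Lemmas}

\subsection{Proof of Lemma~\ref{lem:basic}}

(a) Write $(a)_j=a(a-1)\cdots(a-j+1)$. Any $j$ distinct vertices are all mapped into $[s]$ with
probability $(s)_j/(n)_j\le(s/n)^j$. Hence $\E(K)_j=(s)_j^2/(n)_j\le\mu^j$, with equality for
$j=1$. The cases $j=1,2$ give the mean and the variance bound. If $\mu\to\mu_0\in(0,\infty)$, then
$\E(K)_j\to\mu_0^j$ for every $j$, and these are the factorial moments of
$\mathrm{Poisson}(\mu_0)$.

(b) The first identity holds because $\ell(x,\cdot)=\ell(\cdot,x)$ is the density of
$N(\rho x,1-\rho^2)$ with respect to $N(0,1)$. In the coordinates $(x\pm y)/\sqrt2$, a correlated
pair has independent components of variances $1\pm\rho$, while an independent pair stays standard.
If $p_r$ is the density of $N(0,1+r)$ with $|r|<1$, then for $t\in\{\frac12,2\}$,
\[
  \int p_r^{\,t}\,p_0^{1-t}=(1+r)^{(1-t)/2}\big(1+(1-t)r\big)^{-1/2}.
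\]
Multiplying the values at $r=\rho$ and $r=-\rho$ gives
\[
  \E\ell^2=(1-\rho^2)^{-1},\qquad
  \E\sqrt\ell=(1-\rho^2)^{1/4}(1-\rho^2/4)^{-1/2}\le(1-\rho^2)^{1/8},
\]
where the last step uses $(1-\rho^2/4)^4\ge1-\rho^2$. \qed

\subsection{Proof of Lemma~\ref{lem:expand}}

Put $h=\ell-1$. By Lemma~\ref{lem:basic}(b), $h$ has mean zero in either argument when the other
is held fixed, and $\E h^2=\chi$. Expanding the product,
\[
  L_\pi-1=\sum_{\emptyset\ne H\subseteq\binom{S_\pi}2}h_{\pi,H},\qquad
  h_{\pi,H}\triangleq\prod_{e\in H}h(X_e,Y_{\pi(e)}),\qquad \E_\cQ h_{\pi,H}^2=\chi^{|H|}.
\]
Consider a product $h_{\pi,H}\,h_{\tpi,\tilde H}$. If $H\ne\tilde H$, some $X_e$ appears in exactly
one factor $h$. If $\pi(H)\ne\tpi(\tilde H)$, some $Y_e$ does. In both cases, integrating out that
variable shows that the product has mean zero under $\cQ$. In the remaining case, its mean is at
most $\chi^{|H|}$ by Cauchy--Schwarz.

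Now write $D^2$ as an average over independent uniform permutations $\pi,\tpi$. If
$H\subseteq\binom{S_\pi}2$ and $|S_\pi|\le M$, then $v(H)\le M$ and both $H$ and $\pi(H)$ lie in
$\binom{[s]}2$. Therefore
\[
  \E_\cQ D^2\le\sum_{\substack{\emptyset\ne H\subseteq\binom{[s]}2\\ v(H)\le M}}
  \chi^{|H|}\;\PP\Big[\pi(H)=\tpi(H)\subseteq\tbinom{[s]}2\Big].
\]
Fix an isomorphism class with $v\le s$ vertices, and let $N_r=\binom rvN_v$ be its number of copies
in $\binom{[r]}2$. For each of the $N_s$ copies $H$ in the sum, $\pi(H)$ and $\tpi(H)$ are
independent and uniform over the $N_n$ copies in $\binom{[n]}2$. The probability above thus equals
$N_s/N_n^2$, and the class contributes
\[
  \chi^{|H|}\Big(\frac{N_s}{N_n}\Big)^2
  =\chi^{|H|}\bigg(\binom sv\Big/\binom nv\bigg)^2\le\chi^{|H|}\Big(\frac sn\Big)^{2v}.
  \tag*{\qed}
\]

\subsection{Proof of Lemma~\ref{lem:stars}}

Let $H$ have $v$ vertices, none isolated, and let $F\subseteq H$ be a minimal set of edges covering
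all of them. Clearly $|F|\ge v/2$. By minimality, every edge of $F$ has an endpoint of degree one
in $F$, so $F$ is a disjoint union of stars. Number the vertices $1,\dots,v$ one star after
another, beginning each star at its center. Then $F$ is determined by a division of $[v]$ into
intervals, so it belongs to a fixed list of at most $2^{v-1}$ forests, each with at least $v/2$
edges.

Every class counted by $W_v$ therefore has a representative in $\binom{[v]}2$ that contains a
forest from this list. For each such forest $F$, since $\chi/(1+\chi)=\rho^2$,
\[
  \sum_{H:\,F\subseteq H\subseteq\binom{[v]}2}\chi^{|H|}
  =\chi^{|F|}(1+\chi)^{\binom v2-|F|}
  =\rho^{2|F|}e^{\lambda\binom v2}\le\rho^{v}e^{\lambda\binom v2}.
\]
Summing over the list proves the lemma. \qed

\end{document}
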